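\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\h}{\mathsf{h}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\B}{\mathcal{B}(\h)}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HS}{\mathfrak{I}_2(\h)}
\newcommand{\HSo}{\mathfrak{I}_2^0(\h)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\CZ}{\mathbf{C_Z}}
\newcommand{\tS}{\tilde{\mathbf{S}}}
\newcommand{\kS}{\breve{\mathbf{S}}}
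\newcommand{\kC}{\breve{\mathbf{C}}}
\newcommand{\hr}{\widehat{\rho}}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title{A Short Proof of the Spectral Gap Formula for Gaussian Quantum Markov Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaussian quantum Markov semigroups describe open systems of finitely many bosonic modes and play the role of Ornstein--Uhlenbeck semigroups in quantum probability. Fagnola, Poletti, Sasso and Umanit\`a expressed their spectral gap, with no symmetry assumption, through the least eigenvalue of a matrix built from the drift and the diffusion. We give a short proof of this formula. We rescale the arguments in a linear combination of Weyl operators and differentiate its variance once with respect to the scale. The integral of this derivative gives the decay estimate, and its value at zero shows that the estimate is optimal. No power series, Schur products or second quantization are needed. The argument allows a non-zero mean, shows that the hypotheses for the GNS gap are necessary, and applies also to the KMS embedding.
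\end{abstract}

\section{Introduction}

A classical Ornstein--Uhlenbeck semigroup on $\R^n$, with drift matrix $Z$, maps the function $\exp(\mi\scalar{z}{\cdot})$ to a multiple of $\exp(\mi\scalar{\me^{tZ}z}{\cdot})$. If it preserves a Gaussian measure with invertible covariance $\Sigma$, then its norm on square integrable functions of mean zero is
\[
\norm{\Sigma^{1/2}\me^{tZ}\Sigma^{-1/2}},
\]
so the slowest decay is already seen on linear functions (see \cite{ChGo,ASS}). For a system of $d$ bosonic modes, with Fock space $\h$, the exponentials become Weyl operators. The quantum Markov semigroups (QMSs) on $\B$ that act on them by the same rule are called Gaussian \cite{AFP,Po}.

Let $\T=(\T_t)_{t\ge0}$ be a QMS with a faithful invariant density $\rho$. To measure convergence to equilibrium one embeds $\B$ in the space $\HS$ of Hilbert--Schmidt operators, with scalar product $\scalar{x}{y}_2=\tr(x^*y)$. The GNS embedding $x\mapsto x\rho^{1/2}$ has dense range, and the Kadison--Schwarz inequality gives
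\[
\norm{\T_t(x)\rho^{1/2}}_2^2\le\tr\big(\rho\,\T_t(x^*x)\big)=\norm{x\rho^{1/2}}_2^2 .
\]
Hence $T_t(x\rho^{1/2})=\T_t(x)\rho^{1/2}$ defines a semigroup of \emph{contractions} on $\HS$ which fixes $\rho^{1/2}$. We write $\HSo$ for the orthogonal complement of $\rho^{1/2}$.

\begin{definition}
The semigroup has a \emph{spectral gap} if, for some $g>0$,
\begin{equation}\label{eq:gap}
\norm{T_tx}_2\le\me^{-gt}\norm{x}_2\qquad\text{for all }x\in\HSo,\ t\ge0 .
\end{equation}
The largest such $g$ is then called the spectral gap.
\end{definition}

Fagnola, Poletti, Sasso and Umanit\`a \cite{FPSU} computed $g$ for Gaussian QMSs. Their main result is Theorem \ref{thm:main} below. They expand the variance of a linear combination of Weyl operators in a power series and prove, by Schur products, that a kernel attached to each power is positive definite. Optimality is obtained from a separate computation of derivatives. Fagnola and Li \cite{FaLi} recovered the gap for one mode by diagonalizing the symmetrized generator on polynomials.

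The shortest route known to us goes through second quantization, a method that dates back to Evans and Lewis \cite{EvLe} and, in the classical case, to Chojnowska-Michalik and Goldys \cite{ChGo}. It is carried out by Liu, Wan and Wu \cite[Proposition 2.2]{LWW} for the KMS embedding, and by Li \cite{Li26} for a family of embeddings that includes the GNS one. One introduces an auxiliary Fock space over $\C^{2d}$, proves by analyticity that exponential vectors with real arguments are total in it, identifies $T_t$ with a direct sum of symmetric tensor powers of a matrix, and estimates each summand. The paper \cite{LWW} also determines the GNS decay rate relative to the fixed point algebra.

Our purpose is to show that one derivative is enough. Both earlier multimode arguments split an observable into terms of all orders and control each order. We make no such splitting. The derivative of the variance with respect to a scale parameter is again a squared norm, on which the dynamics acts as $\me^{t\bZ}\otimes T_t$, where $\bZ$ is the drift matrix. The first factor gives the rate, and the second can be discarded because it is a contraction. At scale zero nothing is lost in discarding it, so the same formula proves optimality. This is the proof of Proposition \ref{prop:norm}.

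Only this proof is claimed as a contribution. The norm identity in Proposition \ref{prop:norm} also follows from \cite{Li26}, whose representation gives further information, such as the whole spectrum. The preparatory Lemmas \ref{lem:weyl} and \ref{lem:matrix} are in substance in \cite{FPSU}, and the normalized Weyl operators appear explicitly in \cite{LWW,Li26}; we prove both lemmas in full. Testing on Weyl operators with small arguments is an idea of \cite{FPSU}. The derivative that we take is a quantum version of the classical Gaussian covariance identity \cite{HPS}, and we combine it with gradient commutation as in Bakry--\'Emery theory \cite{BGL} (see \cite{CaMa} for QMSs).

Section \ref{sec:GQMS} fixes the setting and constructs the invariant state. The gap formula is proved in Section \ref{sec:GNS}. The last two sections are not needed for it. They show that the other general results of \cite{FPSU} come from the same proposition: the necessity of the hypotheses in Section \ref{sec:cond}, and the KMS gap in Section \ref{sec:KMS}. One trace computation for the KMS embedding is left to the Appendix.

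\section{Gaussian Quantum Markov Semigroups}\label{sec:GQMS}

Let $\h=\Gamma(\C^d)$, with annihilation and creation operators $a_j,a_j^\dagger$, and Weyl operators $W(z)=\exp\sum_j(z_ja_j^\dagger-\overline{z_j}a_j)$. We identify the argument $z\in\C^d$ with $(\Re z,\Im z)\in\R^{2d}$, and regard $\R^{2d}$ as a subset of $\C^{2d}$. The usual scalar product of $\C^{2d}$ is denoted by $\scalar{\cdot}{\cdot}$, and all scalar products are linear in the second variable. For $z,w\in\R^{2d}$ we have $W(z)^*=W(-z)$ and
\begin{equation}\label{eq:CCR}
W(z)W(w)=\me^{-\mi\scalar{z}{\bJ w}}W(z+w),\qquad
\bJ=\begin{bmatrix}0&I\\-I&0\end{bmatrix}.
\end{equation}
The Weyl operators span a weakly$^*$ dense subspace of $\B$. Thus a trace class operator $\rho$ is determined by the continuous function $\hr(z)=\tr(\rho W(z))$.

A QMS is a weakly$^*$ continuous semigroup of normal, unital, completely positive maps on $\B$. It is \emph{Gaussian} if
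\begin{equation}\label{eq:action}
\T_t(W(z))=c_t(z)\,W(\me^{t\bZ}z),
\end{equation}
where
\[
c_t(z)=\exp\int_0^t\Big(-\tfrac12\scalar{\me^{s\bZ}z}{\bC\me^{s\bZ}z}+\mi\scalar{\zeta}{\me^{s\bZ}z}\Big)\md s
\]
for some $\zeta\in\R^{2d}$ and real $2d\times2d$ matrices $\bZ$ and $\bC=\bC^*$. These are the semigroups whose generator has a quadratic Hamiltonian and noise operators linear in $a_j,a_j^\dagger$ (see \cite[Theorem 2.4]{AFP} and \cite{Po}). The drift $\bZ$ is \emph{stable} if its eigenvalues have strictly negative real parts. Following \cite{FPSU}, we set
\[
\CZ=\bC-\mi(\bZ^*\bJ+\bJ\bZ).
\]
The condition $\CZ>0$ says that there are $2d$ linearly independent noise operators, but we shall not use this interpretation.

A density $\rho$ is \emph{Gaussian}, with mean $\mu\in\R^{2d}$ and real symmetric covariance $\bS$, if
\begin{equation}\label{eq:gauss}
\hr(z)=\exp\Big(-\mi\scalar{\mu}{z}-\tfrac12\scalar{z}{\bS z}\Big).
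\end{equation}
Put $\tS=\bS+\mi\bJ$. We use the following standard fact \cite{KRP1,KRP2}: formula \eqref{eq:gauss} defines a density if and only if $\tS\ge0$, and this density is faithful if and only if $\tS>0$.

By \eqref{eq:action}, a density $\rho$ is invariant if and only if
\begin{equation}\label{eq:inv}
\hr(z)=c_t(z)\,\hr(\me^{t\bZ}z)\qquad\text{for all }z\in\R^{2d},\ t\ge0 .
\end{equation}
If $\rho$ is Gaussian and invariant, we take moduli in \eqref{eq:inv} and differentiate at $t=0$ to find $\bZ^*\bS+\bS\bZ=-\bC$, that is,
\begin{equation}\label{eq:lyap}
\bZ^*\tS+\tS\bZ=-\CZ .
\end{equation}

\begin{proposition}\label{prop:inv}
If $\bZ$ is stable and $\CZ>0$, then $\T$ has a unique invariant density. It is faithful and Gaussian, with covariance $\bS=\int_0^\infty\me^{s\bZ^*}\bC\me^{s\bZ}\md s$.
\end{proposition}

\begin{proof}
The limit $c_\infty=\lim_{t\to\infty}c_t$ has the form \eqref{eq:gauss}, with this $\bS$ and with $\mu=(\bZ^*)^{-1}\zeta$. Since $\int_0^\infty\me^{s\bZ^*}(\bZ^*\bJ+\bJ\bZ)\me^{s\bZ}\md s=-\bJ$, we have
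\[
\tS=\int_0^\infty\me^{s\bZ^*}\CZ\,\me^{s\bZ}\md s>0 .
\]
So $c_\infty=\hr$ for a faithful Gaussian density $\rho$. Splitting the integral in $c_\infty$ at time $t$ gives \eqref{eq:inv}. Conversely, letting $t\to\infty$ in \eqref{eq:inv} shows that every invariant density has characteristic function $c_\infty$.
\end{proof}

\section{The spectral gap for the GNS embedding}\label{sec:GNS}

Let $\rho$ be any faithful Gaussian invariant density of $\T$. We denote by $\kk$ the space $\C^{2d}$ with the scalar product
\[
(u,v)=\scalar{u}{\tS v}.
\]
The norm of a vector in $\kk$ is written $|u|$, and the operator norm of a matrix on $\kk$ is written $\norm{A}_\kk$. We normalize the Weyl operators to have expectation one, setting
\[
E(z)=\frac{W(z)\rho^{1/2}}{\hr(z)},\qquad z\in\R^{2d}.
\]

\begin{lemma}\label{lem:weyl}
For $z,w\in\R^{2d}$ and $t\ge0$:
\begin{enumerate}
\item[(a)] $T_tE(z)=E(\me^{t\bZ}z)$;
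\item[(b)] $\scalar{E(z)}{E(w)}_2=\me^{(z,w)}$;
\item[(c)] the vectors $E(z)-E(0)$ span a dense subspace of $\HSo$.
\end{enumerate}
\end{lemma}

\begin{proof}
Dividing \eqref{eq:action} by \eqref{eq:inv} gives (a). By \eqref{eq:CCR} and \eqref{eq:gauss},
\[
\scalar{E(z)}{E(w)}_2=\me^{\mi\scalar{z}{\bJ w}}\frac{\hr(w-z)}{\hr(-z)\,\hr(w)}
=\me^{\mi\scalar{z}{\bJ w}+\scalar{z}{\bS w}},
\]
which is (b). In particular, $E(z)-E(0)$ is orthogonal to $E(0)=\rho^{1/2}$. If $y\in\HSo$ is orthogonal to all these vectors, then $\tr(\rho^{1/2}y^*W(z))=0$ for every $z$. Hence $\rho^{1/2}y^*=0$, and $y=0$ because $\rho$ is faithful.
\end{proof}

The next proposition is the whole passage from the semigroup to its drift.

\begin{proposition}\label{prop:norm}
For every $t\ge0$, the norm of the restriction of $T_t$ to $\HSo$ equals $\norm{\me^{t\bZ}}_\kk$.
\end{proposition}

\begin{proof}
Write $A=\me^{t\bZ}$. Take finitely many $\eta_j\in\C$ and $z_j\in\R^{2d}$, and for $r\ge0$ set
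\[
x_r=\sum_j\eta_j\big(E(\sqrt r\,z_j)-E(0)\big),\qquad
y_r=\sum_j\eta_j\,z_j\otimes E(\sqrt r\,z_j),
\]
so that $x_r\in\HSo$, $x_0=0$ and $y_r\in\kk\otimes\HS$. By (a) and (b),
\[
\norm{T_tx_r}_2^2=\sum_{j,k}\overline{\eta_j}\eta_k\big(\me^{r(Az_j,Az_k)}-1\big).
\]
We differentiate in $r$ and use (a) and (b) again:
\begin{equation}\label{eq:key}
\frac{\md}{\md r}\norm{T_tx_r}_2^2
=\sum_{j,k}\overline{\eta_j}\eta_k\,(Az_j,Az_k)\,\me^{r(Az_j,Az_k)}
=\norm{(A\otimes T_t)\,y_r}^2 .
\end{equation}
The case $t=0$ reads $\frac{\md}{\md r}\norm{x_r}_2^2=\norm{y_r}^2$.

Since $T_t$ is a contraction, $\norm{A\otimes T_t}\le\norm{A}_\kk$. Integration of \eqref{eq:key} therefore gives
\[
\norm{T_tx_1}_2^2\le\norm{A}_\kk^2\int_0^1\norm{y_r}^2\md r=\norm{A}_\kk^2\,\norm{x_1}_2^2 .
\]
By (c) this bound extends to all of $\HSo$.

At $r=0$ we have $y_0=v\otimes E(0)$, where $v=\sum_j\eta_jz_j$ can be any non-zero vector of $\C^{2d}$. As $E(0)$ is a unit vector fixed by $T_t$, \eqref{eq:key} gives
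\[
\lim_{r\to0^+}\frac{\norm{T_tx_r}_2^2}{\norm{x_r}_2^2}=\frac{|Av|^2}{|v|^2}.
\]
Thus the constant $\norm{A}_\kk$ cannot be lowered.
\end{proof}

What remains concerns only matrices.

\begin{lemma}\label{lem:matrix}
Let $\gamma\in\R$. Then $\norm{\me^{t\bZ}}_\kk\le\me^{-\gamma t}$ for all $t\ge0$ if and only if $-(\bZ^*\tS+\tS\bZ)\ge2\gamma\tS$.
\end{lemma}

\begin{proof}
For $v\in\C^{2d}$ and $v_t=\me^{t(\bZ+\gamma)}v$ we have
\[
\frac{\md}{\md t}|v_t|^2=\scalar{v_t}{(\bZ^*\tS+\tS\bZ+2\gamma\tS)v_t}.
\]
The matrix inequality therefore implies $|v_t|\le|v|$ for all $t\ge0$. The converse follows by evaluating the derivative at $t=0$.
\end{proof}

\begin{theorem}[\cite{FPSU}]\label{thm:main}
Let $\T$ be a Gaussian QMS with $\bZ$ stable, $\CZ>0$ and arbitrary $\zeta$. Then $\T$ has the spectral gap
\[
g=-\omega_0/2>0,
\]
where $\omega_0$ is the largest eigenvalue of $\tS^{1/2}\bZ\tS^{-1/2}+\tS^{-1/2}\bZ^*\tS^{1/2}$. Equivalently, $2g$ is the least eigenvalue of $\CZ\tS^{-1}$.
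\end{theorem}

\begin{proof}
Proposition \ref{prop:inv} provides the faithful Gaussian invariant density. By Proposition \ref{prop:norm}, Lemma \ref{lem:matrix} and \eqref{eq:lyap}, inequality \eqref{eq:gap} holds if and only if $\CZ\ge2g\tS$. The largest admissible $2g$ is thus the least eigenvalue of the positive definite matrix
\[
\tS^{-1/2}\CZ\tS^{-1/2}=-\big(\tS^{1/2}\bZ\tS^{-1/2}+\tS^{-1/2}\bZ^*\tS^{1/2}\big),
\]
and this matrix is similar to $\CZ\tS^{-1}$.
\end{proof}

\begin{remark}
In the classical case, $x_1$ is a centred trigonometric polynomial $f$ and $y_r=-\mi N_{\sqrt r}\nabla f$, where $N_u$ is the Mehler operator with correlation $u$. For $t=0$, the integral of \eqref{eq:key} is the identity $\operatorname{Var}f=\int_0^1\norm{N_{\sqrt r}\nabla f}^2\md r$ (see \cite{HPS}). The operator $A\otimes T_t$ expresses the commutation of the semigroup with the gradient. On Weyl operators both facts can be read off from Lemma \ref{lem:weyl}, so no unbounded gradient has to be defined.
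\end{remark}

\section{Conditions on the invariant state}\label{sec:cond}

Proposition \ref{prop:norm} and Lemma \ref{lem:matrix} did not use the hypotheses on $\bZ$ and $\CZ$. They can therefore be used to show that these hypotheses are necessary.

\begin{theorem}[\cite{FPSU}]
Let $\T$ be a Gaussian QMS with a faithful invariant density $\rho$. If $\T$ has a spectral gap $g>0$ for the GNS embedding, then $\bZ$ is stable and $\CZ>0$.
\end{theorem}

\begin{proof}
We first check that $\rho$ is Gaussian. By \eqref{eq:gap}, $\T_t(W(z))\rho^{1/2}\to\hr(z)\rho^{1/2}$ in $\HS$ as $t\to\infty$. The operators $\T_t(W(z))$ are contractions and $\rho^{1/2}$ has dense range, so they converge strongly to $\hr(z)I$. Taking vacuum expectations in \eqref{eq:action}, we get
\[
\hr(z)=\lim_{t\to\infty}c_t(z)\exp\Big(-\tfrac12\scalar{\me^{t\bZ}z}{\me^{t\bZ}z}\Big).
\]
The right-hand side is a pointwise limit of characteristic functions of classical Gaussian laws on $\R^{2d}$, and the limit $\hr$ is continuous. By L\'evy's continuity theorem, and because a weak limit of Gaussian laws is Gaussian, $\hr$ has the form \eqref{eq:gauss}.

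Now Proposition \ref{prop:norm} gives $\norm{\me^{t\bZ}}_\kk\le\me^{-gt}$, so $\bZ$ is stable. Lemma \ref{lem:matrix} and \eqref{eq:lyap} give $\CZ\ge2g\tS>0$.
\end{proof}

\section{The spectral gap for the KMS embedding}\label{sec:KMS}

Let $\rho$ again be a faithful Gaussian invariant density. The formula
\[
\breve T_t(\rho^{1/4}x\rho^{1/4})=\rho^{1/4}\T_t(x)\rho^{1/4}
\]
defines a contraction semigroup on $\HS$, as it does for every QMS with a faithful invariant density \cite[Theorem 2.3]{CaFa}. The KMS spectral gap is defined by \eqref{eq:gap} with $\breve T_t$ in place of $T_t$.

We recall the normal form of a faithful Gaussian density \cite{KRP2}. There are a real matrix $\bM$ with $\bM^*\bJ\bM=\bJ$, numbers $\sigma_j=\coth(\beta_j/2)>1$ and a unitary $U$ on $\h$ such that $\bS=\bM^*\mathbf{D}_\sigma\bM$ and
\begin{equation}\label{eq:normal}
U\rho\,U^*=\bigotimes_{j=1}^d(1-\me^{-\beta_j})\me^{-\beta_ja_j^\dagger a_j},\qquad
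UW(z)U^*=\me^{-\mi\scalar{\mu}{z}}W(\bM z).
\end{equation}
Here $\mathbf{D}_\sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_d,\sigma_1,\dots,\sigma_d)$. With $\nu_j=(\sigma_j^2-1)^{1/2}$, put
\[
\kS=\bM^*\mathbf{D}_\nu\bM>0,\qquad
\kC=-(\bZ^*\kS+\kS\bZ),\qquad
\breve E(z)=\frac{\rho^{1/4}W(z)\rho^{1/4}}{\hr(z)} .
\]

\begin{lemma}\label{lem:KMS}
Lemma \ref{lem:weyl} remains true with $\breve T_t,\breve E,\kS$ in place of $T_t,E,\tS$.
\end{lemma}

\begin{proof}
Statement (b) is proved in the Appendix. The proofs of (a) and (c) are as before, with the trace class operator $\rho^{1/4}y^*\rho^{1/4}$ in place of $\rho^{1/2}y^*$.
\end{proof}

\begin{theorem}[\cite{FPSU}]\label{thm:KMS}
Let $\T$ be a Gaussian QMS with a faithful Gaussian invariant density. Then $\kC\ge0$, and $\T$ has a KMS spectral gap if and only if $\ker\kC=\{0\}$. In that case the gap is one half of the least eigenvalue of $\kC\kS^{-1}$.
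\end{theorem}

\begin{proof}
The proof of Proposition \ref{prop:norm} used only Lemma \ref{lem:weyl} and contractivity, and that of Lemma \ref{lem:matrix} works for any positive definite matrix in place of $\tS$. Hence the norm of $\breve T_t$ on $\HSo$ is at most $\me^{-\gamma t}$ for all $t\ge0$ if and only if $\kC\ge2\gamma\kS$. The choice $\gamma=0$ gives $\kC\ge0$. The largest admissible $2\gamma$ is the least eigenvalue of $\kS^{-1/2}\kC\kS^{-1/2}$, which is similar to $\kC\kS^{-1}$.
\end{proof}

In the May 2024 version of \cite{FPSU} the kernel condition is misprinted with $\neq$ in place of $=$. Conditions for the existence of the KMS gap are studied in \cite{Li25}, and the two gaps are compared in \cite{Wi}.

\appendix
\section{Proof of Lemma \ref{lem:KMS}(b)}

We deduce the KMS scalar product from the GNS one by the usual analytic continuation along the modular group. The phase in \eqref{eq:normal} cancels in $W(z)/\hr(z)$, and both sides of the required identity then factor over the modes. So we may take $d=1$, $\rho=(1-\me^{-\beta})\me^{-\beta a^\dagger a}$ and $\bS=\sigma I$, where $\me^\beta=(\sigma+1)/(\sigma-1)$. We now treat $z,w$ as complex numbers.

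Let $X=W(z)/\hr(z)$ and $Y=W(w)/\hr(w)$, and let $p_n$ be the eigenvalues of $\rho$. Taking matrix elements in the number basis, define
\[
F(\theta)=\tr(\rho^{1-\theta}X^*\rho^\theta Y)=\sum_{m,n}p_m^{1-\theta}p_n^\theta\,\overline{X_{nm}}\,Y_{nm},
\qquad 0\le\Re\theta\le1 .
\]
The series is dominated by $\sum_{m,n}(p_m+p_n)|X_{nm}Y_{nm}|\le2\norm{X}\norm{Y}$. Thus $F$ is continuous on the strip and holomorphic in its interior.

For purely imaginary $\theta$ we have $\rho^\theta W(w)\rho^{-\theta}=W(\me^{-\beta\theta}w)$ and $\hr(\me^{-\beta\theta}w)=\hr(w)$. Lemma \ref{lem:weyl}(b), in which $(z,w)=\sigma\Re(\overline zw)+\mi\Im(\overline zw)$, then gives
\[
F(\theta)=\scalar{E(z)}{E(\me^{-\beta\theta}w)}_2
=\exp\Big(\frac{\sigma+1}{2}\,\me^{-\beta\theta}\,\overline zw+\frac{\sigma-1}{2}\,\me^{\beta\theta}z\overline w\Big).
\]
The last expression is entire in $\theta$. By the reflection principle and the identity theorem it equals $F$ on the whole strip. At $\theta=1/2$ both coefficients are $(\sigma^2-1)^{1/2}/2$, and therefore
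\[
\scalar{\breve E(z)}{\breve E(w)}_2=F(1/2)=\exp\big((\sigma^2-1)^{1/2}\,\Re(\overline zw)\big),
\]
as required. \qed

\end{document}
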